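\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius manifolds without the Lefschetz property]
{Frobenius manifold structure on equivariant cohomology without the Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a closed symplectic manifold in a Hamiltonian fashion. If the fixed set of a maximal torus has dimension at most two, we construct a canonical Frobenius manifold structure on a dense open subset of the equivariant cohomology. No K\"ahler structure or Lefschetz property is assumed. If the fixed points are isolated, equivariant formality can replace the symplectic form. Both dimension bounds are sharp for the construction. For a K\"ahler manifold with arbitrary fixed set, the formal Frobenius manifold of Cao and Zhou is a germ of this structure.
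\end{abstract}

\maketitle

Frobenius manifolds are Dubrovin's geometric form of the WDVV equations \cite{Dub}. Barannikov and Kontsevich \cite{BK} and Manin \cite{Man} showed how to obtain formal ones from DGBV algebras that satisfy an analogue of the $\partial\bar\partial$-lemma. Cao and Zhou \cite{CZ} applied this method to the Cartan model. For a Hamiltonian action of a compact connected Lie group $K$ by holomorphic isometries on a closed K\"ahler manifold $M$, they obtained a formal Frobenius manifold structure on $H^*_K(M)$.

Later work replaced the K\"ahler condition by the hard Lefschetz property, as Merkulov \cite{Mer} had done for ordinary cohomology. Lin and Sjamaar \cite{LS} proved the equivariant $d\delta$-lemma under this hypothesis. Lin and Yang \cite{LY} constructed the formal Frobenius manifold under the same hypothesis, and also for transversely symplectic foliations. Without it, Dotsenko, Shadrin and Vallette \cite{DSV} defined a homotopy Frobenius structure on the de Rham cohomology of any Poisson manifold, but Guan and Muro \cite{GM} showed that this structure contains nothing beyond the commutative one. The Lefschetz property is not known to follow from simple conditions on the action. Whether isolated fixed points imply it is a question of Karshon; see \cite{Cho}.

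In this paper we do without the Lefschetz property. We cannot do so at the symplectic class itself, since the hypotheses of the DGBV construction force the Lefschetz property, even over the field of fractions of $H_K^*(\mathrm{pt})$ (Theorem \ref{thm:equiv}). Instead we move the base point to a generic, inhomogeneous equivariant class. To every equivariantly formal action on a closed oriented manifold of even dimension we attach, without any choices, a Zariski open subset $\cF$ of $H^*_K(M)$ with a Frobenius manifold structure. In the Lefschetz case its germ at the equivariant symplectic class is the structure of Cao and Zhou. The real question is whether $\cF$ is nonempty.

Let $T$ be a maximal torus of $K$. Our main result, Theorem \ref{thm:main}, is that \emph{$\cF$ is dense for every Hamiltonian action with $\dim M^T\le 2$, and for every equivariantly formal action with $M^T$ finite.} The second case includes manifolds such as $S^{2m}$ and $\mathbb{HP}^n$, which in general are not symplectic. The potential is an algebraic function, and it is never cubic when $M^T$ is disconnected. In contrast with equivariant quantum cohomology \cite{Giv}, there is an Euler field that does not act on the equivariant parameters. The set $\cF$ can be empty for Hamiltonian actions with $\dim M^T=4$, and for equivariantly formal actions with $\dim M^T=2$. So neither bound can be raised.

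The passage from an opposite subspace to a Frobenius manifold in \S\ref{sec:construction} is Barannikov's \cite{Bar}. In the semisimple case it is the dressing method, by which van de Leur and Martini \cite{vdLM, vdL} obtained Frobenius manifolds from homogeneous points of the Sato Grassmannian. Our opposite subspace comes from the degree filtration of $H_K^*(M)$. The generic transversality that we need is analogous to the theorem of Segal and Wilson \cite{SW} that a KP tau function does not vanish identically in the first time variable. When there are fixed surfaces the algebra is not semisimple and transversality can fail. In the Hamiltonian case we prove it by combining the equivariant symplectic class with the Morse theory of both $\mu$ and $-\mu$, where $\mu$ is a component of the moment map.

The degree filtration is introduced in \S\ref{sec:filtration} and the Frobenius manifold in \S\ref{sec:construction}. The comparison with the DGBV construction is in \S\ref{sec:DGBV}. We treat isolated fixed points in \S\ref{sec:isolated} and fixed surfaces in \S\ref{sec:surfaces}. The main theorem, its sharpness and an example are in \S\ref{sec:main}.

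\section{Frobenius manifolds and the degree filtration}\label{sec:filtration}

\subsection{Equivariant cohomology}
Throughout, $K$ is a compact connected Lie group with maximal torus $T$, and $S=S(\fk^*)^K$. The $K$-manifold $M$ is closed, connected and oriented, of dimension $2m>0$. Coefficients are real. We assume that the action is \emph{equivariantly formal}, i.e.\ that $H_K^*(M)\to H^*(M)$ is surjective. Hamiltonian actions have this property \cite{Kir}.

Put $A=H_K^*(M)$. Homogeneous lifts $e_0=1,e_1,\dots,e_{N-1}$ of a basis of $H^*(M)$ form a basis of $A$ over $S$. Let $F_k$ be the $S$-submodule generated by the classes of degree at most $k$. It is spanned by the $e_a$ with $|e_a|\le k$, and
$$F_{-1}=0,\qquad F_0=S,\qquad F_{2m}=A,\qquad F_jF_k\subset F_{j+k}.$$
Write $(a,b)=\int_M ab$. Then $(e_a,e_b)$ is zero if $|e_a|+|e_b|<2m$, and is the ordinary Poincar\'e pairing if $|e_a|+|e_b|=2m$. Hence the pairing is perfect over $S$, and
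\begin{equation}\label{eq:dual}
F_k^\perp=F_{2m-1-k},\qquad \sum_a|e_a|=mN .
\end{equation}
For a supercommutative $S$-algebra $B$ we put $A_B=B\otimes_SA$. We omit the subscript when $B$ is clear.

\subsection{Frobenius manifolds}
We regard $A$ as an affine superspace over $S$. Its general point is $\tau=\sum\tau^ae_a$, where $\tau^a$ has the parity of $e_a$. Derivatives never act on $S$. To avoid signs we write identities for even vectors and vector fields, adjoining odd parameters when necessary.

Each tangent space is a copy of $A$ and carries the cup product. A \emph{Frobenius manifold structure} on an open subset will mean a flat metric $\eta$ such that the identity $1$ is flat and, in flat coordinates, $\eta(ab,c)$ is the third derivative of a potential $\Phi$. The WDVV equations for $\Phi$ then express the associativity of the cup product. An \emph{Euler field of charge $d$} is a vector field whose Lie derivative multiplies the product by $1$ and the metric by $2-d$. Expanding $\Phi$ at a point gives a formal Frobenius manifold with identity in the sense of \cite{CZ, Man}. The Frobenius algebra at that point is called its initial data.

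\subsection{The lattice $W$}
Let $z$ be a variable and $y=z^{-1}$. The \emph{degree} of a nonzero element of $A_B((y))$ is the highest power of $z$ occurring in it. The \emph{order} of a nonzero Laurent polynomial is the lowest. Define
$$\langle f,g\rangle=(f(z),g(-z)),\qquad
W=\Big\{\sum_i\phi_iz^i\in A_B((y)) : \phi_i\in F_{m-i}\Big\}.$$
For even $\tau$, multiplication by $e^{\tau y}$ preserves $\langle\cdot,\cdot\rangle$.

\begin{lemma}\label{lm:W}
\begin{itemize}
\item[(a)] $W$ is stable under $z\mapsto\lambda z$ for units $\lambda$, and under multiplication by $y^ka$ for $a\in F_k$.
\item[(b)] $W$ is self-dual: $f\in W$ if and only if $\langle f,W\rangle\subset B[[y]]$.
\item[(c)] If $B$ is a field and $\pi\in A_B$ is an idempotent with $z^m\pi\in W$, then $\pi$ is $0$ or $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear, and (c) holds because $F_0$ consists of scalars. The elements $z^{m-|e_a|}e_a$ form a basis of $W$ over $B[[y]]$. Their Gram matrix has entries in $S[y]$, and modulo $y$ it is the Poincar\'e pairing up to signs. This gives (b).
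\end{proof}

Let $\varpi\in W/yW$ be the class of $z^{-m}e$, where $e\in H^{2m}_K(M)$ has integral $1$. It does not depend on $e$.

\section{Admissible classes and potential functions}\label{sec:construction}

For even $\tau\in A_B$ consider the map
$$P_\tau:\bigoplus_{j=1}^mA_Bz^j\longrightarrow z^mA_B[[y]]/W,\qquad f\mapsto e^{\tau y}f .$$
The target has the basis $z^ie_a$ with $m-|e_a|<i\le m$. By (\ref{eq:dual}), source and target are both free of rank $mN$. We call $\tau$ \emph{admissible} if $P_\tau$ is invertible.

On $A^{\ev}$ the determinant $\Theta(\tau)=\det P_\tau$ is a polynomial with coefficients in $S$, well defined up to a nonzero real factor. The odd coordinates are nilpotent, so the admissible locus in the superspace $A$ is the open set $\Theta\ne0$.

Let $\tau$ be admissible. Since $A_B((y))=z^mA_B[[y]]\oplus e^{\tau y}z^{m+1}A_B[z]$, we have
$$A_B((y))=W\oplus e^{\tau y}zA_B[z].$$
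So for each $a\in A_B$ there is a unique $R_\tau a\in a+zA_B[z]$ with $e^{\tau y}R_\tau a\in W$. Extend $R_\tau$ linearly over $B((y))$ and put $G_\tau=e^{\tau y}R_\tau$.

\begin{lemma}\label{lm:R}
The operator $R_\tau$ preserves $\langle\cdot,\cdot\rangle$ and is an automorphism of $A_B[z]$. Moreover $G_\tau A_B[[y]]=W$.
\end{lemma}

\begin{proof}
For $a,b\in A_B$, the pairing $\langle R_\tau a,R_\tau b\rangle=\langle G_\tau a,G_\tau b\rangle$ lies in $B[z]\cap B[[y]]$. It therefore equals its constant term $(a,b)$. So the inverse of $R_\tau$ is its adjoint, which is polynomial in $z$. The isometry $G_\tau$ maps the self-dual lattice $A_B[[y]]$ into the self-dual lattice $W$, hence onto it.
\end{proof}

There is a converse.

\begin{lemma}\label{lm:criterion}
Let $B$ be a field. If for every $a\in A_B$ there is $g\in a+zA_B[z]$ with $e^{\tau y}g\in W$, then $\tau$ is admissible.
\end{lemma}

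\begin{proof}
Suppose that $f\in\Ker P_\tau$ has lowest term $f_jz^j\neq0$, so that $j\ge1$. The coefficient of $z^j$ in $\langle f,g\rangle\in B[[y]]$ is $(f_j,a)$. It must vanish for all $a$, a contradiction.
\end{proof}

By Lemma \ref{lm:R} there is a unique even element $v(\tau)\in A_B$ with
$$G_\tau v(\tau)\equiv\varpi \pmod{yW}.$$
Its coordinates are regular functions on the admissible locus. We define
$$\cF=\{\tau : \tau\text{ is admissible and }v(\tau)\text{ is invertible}\},\qquad
\eta_\tau(a,b)=\int_Mv(\tau)^2ab .$$
These depend only on the graded $S$-algebra $H_K^*(M)$ and its integral.

Now fix an admissible $\tau_0\in A_\bk^{\ev}$, where $\bk$ is a commutative $S$-algebra. Let $B$ be the ring of functions on the admissible locus over $\bk$. The operator $G_{\tau_0}^{-1}G_\tau$ is an isometry of $A_B[[y]]$. Let $V$ be the inverse of its value at $y=0$. Then $V$ is orthogonal, and
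$$U=G_{\tau_0}^{-1}G_\tau V=1+yU_1+y^2U_2+\cdots$$
is an isometry. At $\tau=\tau_0$ we have $U=V=1$.

\begin{proposition}\label{prop:potential}
Let $\zeta\in A_\bk^{\ev}$ and $w=V\zeta$. Where $w$ is invertible, the metric $\int_M w^2ab$ is a Frobenius manifold structure. Flat coordinates and a potential are given by
$$t=U_1\zeta,\qquad \Phi=\tfrac12(U_2\zeta,U_1\zeta)-\tfrac12(U_3\zeta,\zeta).$$
In the coordinates $t$ the metric is $(\cdot,\cdot)$ and the identity is $\zeta$. For every vector field $\partial$ we have $\partial\Phi=(\partial t,U_2\zeta)$.
\end{proposition}

\begin{proof}
The operator $U^{-1}\partial U$ contains only positive powers of $y$. It also equals $(R_\tau V)^{-1}(y\,\partial\tau+\partial)(R_\tau V)$, in which $y$ occurs at most to the first power. Therefore
\begin{equation}\label{eq:U}
\partial U=yUC_\partial,\qquad C_\partial=V^{-1}(\partial\tau)V .
\end{equation}
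In particular $\partial t=C_\partial\zeta=V^{-1}(w\,\partial\tau)$. So $t$ is a local coordinate system and $(\partial t,\partial't)=\int_M w^2\,\partial\tau\,\partial'\tau$. If $\partial\tau=1$, then $\partial t=\zeta$.

Since $U$ is an isometry, $U_1^*=U_1$ and $U_2^*=U_1^2-U_2$. By (\ref{eq:U}), $\partial(U_{k+1}\zeta)=U_k\partial t$. Thus
$$2\,\partial\Phi=(U_1\partial t,U_1\zeta)+(U_2\zeta,\partial t)-(U_2\partial t,\zeta)=2(\partial t,U_2\zeta).$$
For flat fields $\partial,\partial',\partial''$ it follows that
\[
\partial''\partial'\partial\Phi=(\partial t,C_{\partial''}\partial't)=\int_Mw^2\,\partial\tau\,\partial'\tau\,\partial''\tau .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:construction}
\begin{itemize}
\item[(a)] The metric $\eta$ is a Frobenius manifold structure on $\cF$. The radial field $E=\sum\tau^a\partial/\partial\tau^a$ is an Euler field of charge $2m$.
\item[(b)] Every admissible $\tau_0\in A_\bk^{\ev}$ determines a formal Frobenius manifold structure with identity $\Phi_{\tau_0}$ over $\bk$, with initial data $(A_\bk,\cup,(\cdot,\cdot))$. If $v(\tau_0)$ is a unit of $\bk$, it is the germ of $(\cF,v(\tau_0)^{-2}\eta)$ at $\tau_0$.
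\end{itemize}
In both cases the flat coordinates and the potential are rational functions of $\tau$.
\end{theorem}

\begin{proof}
Take $\zeta=v(\tau_0)$ in Proposition \ref{prop:potential}. Then $G_\tau V\zeta=G_{\tau_0}U\zeta\equiv\varpi$ modulo $yW$, so $w=v$. Hence $\eta$ is a Frobenius manifold structure. The substitution $z\mapsto z/\lambda$ preserves $W$, replaces $\tau$ by $\lambda\tau$, and multiplies $\varpi$ by $\lambda^m$. So $v(\lambda\tau)=\lambda^{-m}v(\tau)$, which proves the statement about $E$. For (b), take $\zeta=1$ and let $\Phi_{\tau_0}$ be the expansion of $\Phi$ in $t$ at $t=0$.
\end{proof}

A change of $\zeta$ is a Legendre-type transformation in the sense of \cite[Appendix B]{Dub}. By the last sentence of the theorem, $\Phi_{\tau_0}$ is an algebraic function of $t$. For $\tau_0\in A^{\ev}$ it therefore converges near $t=0$ at every value of the equivariant parameters where $\Theta(\tau_0)\neq0$.

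\section{Comparison with the DGBV algebra structure on the Cartan model}\label{sec:DGBV}

In this section $(M,\omega)$ is symplectic and the action is Hamiltonian. Let $(\Omega_K,D_K)$ be the Cartan model, and let $\omega_K=\omega+\mu$ be the $D_K$-closed extension of $\omega$ given by a moment map. We denote its class by the same symbol.

Let $L$ be multiplication by $\omega$. Let $\Lambda$ be contraction with the Poisson bivector, normalized by $\Lambda\omega=m$, and let $H$ act by $k-m$ on $k$-forms. Then $(L,H,\Lambda)$ is an $\mathfrak{sl}_2$-triple. Koszul's operator $\Delta=[\Lambda,d]=[\Lambda,D_K]$ commutes with $\Lambda$ and makes $(\Omega_K,D_K)$ a DGBV algebra \cite{Kos, CZ}. One has $\int_M\Lambda\alpha\wedge\beta=\int_M\alpha\wedge\Lambda\beta$, and
\begin{equation}\label{eq:adjoint}
\begin{split}
\int_MD_K\alpha\wedge\beta&=(-1)^{|\alpha|+1}\int_M\alpha\wedge D_K\beta,\\
\int_M\Delta\alpha\wedge\beta&=(-1)^{|\alpha|}\int_M\alpha\wedge\Delta\beta .
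\end{split}
\end{equation}
Hence $e^{-z\Lambda}$ preserves the pairing $\int_M\alpha(z)\wedge\beta(-z)$, and
$$e^{-z\Lambda}(D_K+z\Delta)=D_Ke^{-z\Lambda}.$$
A form is \emph{harmonic} if it is annihilated by $D_K$ and $\Delta$.

The next lemma shows that $W$ is determined by the DGBV algebra, whether or not $M$ has the Lefschetz property.

\begin{lemma}\label{lm:weyl}
The lattice $W$ consists of the classes of the forms $e^{y\omega_K}e^{-z\Lambda}\alpha$, where $\alpha\in\Omega_K[[y]]$ and $(D_K+z\Delta)\alpha=0$.
\end{lemma}

\begin{proof}
Multiplying $2\times2$ matrices gives $e^{yL}e^{-z\Lambda}e^{yL}=y^H\mathsf{s}$, where $\mathsf{s}$ is the action of the standard Weyl element of $SL_2$. So
$$e^{y\omega_K}e^{-z\Lambda}=e^{y\mu}\,y^H\,\mathsf{s}\,e^{-yL}.$$
This operator maps $\Omega_K[[y]]$ bijectively onto the space of series whose coefficient of $z^i$ has form degree at most $m-i$ for every $i$. It remains to see that a class lies in $F_k$ if and only if it has a representative of form degree at most $k$. Elements of $F_k$ clearly have one. Conversely, such a representative pairs to zero with $F_{2m-1-k}$, and (\ref{eq:dual}) applies.
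\end{proof}

Recall that $M$ has the \emph{hard Lefschetz property} if $[\omega]^k:H^{m-k}(M)\to H^{m+k}(M)$ is bijective for all $k\geq 0$. In that case Lin and Sjamaar \cite[\S3]{LS} proved that every equivariant class has a harmonic representative. They also proved that a harmonic form which is $D_K$-exact or $\Delta$-exact lies in the image of $D_K\Delta$. These facts give the hypotheses of the DGBV construction.

\begin{proposition}\label{prop:constant}
The element $\Theta(\omega_K)\in S$ is a real constant. If it is nonzero, then $M$ has the hard Lefschetz property.
\end{proposition}

\begin{proof}
Give $z$ degree $2$, so that $P_{\omega_K}$ is homogeneous of degree zero. The degrees of the basis elements of its source and of its target add up to
$$\sum_a\sum_{j=1}^m(|e_a|+2j)\qquad\text{and}\qquad\sum_a\sum_{k=0}^{|e_a|-1}(|e_a|+2m-2k).$$
Both sums equal $(2m+1)mN$. So $\Theta(\omega_K)$ has degree zero, and it can be computed in $H^*(M)$. If $0\ne\alpha\in H^{m-k}(M)$ and $[\omega]^k\alpha=0$, then $z^ke^{-[\omega]y}\alpha$ is a nonzero element of $\Ker P_{[\omega]}$.
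\end{proof}

\begin{theorem}\label{thm:equiv}
The following are equivalent.
\begin{itemize}
\item[(a)] $M$ has the hard Lefschetz property.
\item[(b)] After tensoring with the field of fractions of $S$, every equivariant class has a harmonic representative.
\item[(c)] $\omega_K$ is admissible over $S$.
\end{itemize}
\end{theorem}

\begin{proof}
We have just recalled that (a) implies (b). If $h$ is a harmonic representative of $a$, then $[e^{-z\Lambda}h]\in a+zA[z]$, and $e^{y\omega_K}[e^{-z\Lambda}h]\in W$ by Lemma \ref{lm:weyl}. So (b) implies $\Theta(\omega_K)\ne0$ by Lemma \ref{lm:criterion}. Proposition \ref{prop:constant} now shows that (b) implies (c) and that (c) implies (a).
\end{proof}

In particular, the hypothesis of \cite[Theorem 4.1]{CZ}, which is stated over the field of fractions, holds only in the Lefschetz case.

Assume now that $M$ has the hard Lefschetz property. The DGBV construction uses an even power series $\Gamma=\Gamma_1+\Delta\beta$ in the general point $x$ of $A$. Here $\Gamma_1$ is a harmonic representative of $x$ depending linearly on $x$, the series $\beta$ has order at least two in $x$, and
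$$D_K\Gamma+\tfrac12\Delta(\Gamma^2)=0 .$$
The potential of \cite{CZ} is $\Phi_K=\int_M\frac16\Gamma^3-\frac14\Gamma^2\,\Delta\beta$.

\begin{theorem}\label{thm:compare}
If $M$ has the hard Lefschetz property, then $v(\omega_K)=1/\vol(M)$, where $\vol(M)=\int_M\omega^m/m!$. Moreover $\Phi_K=\Phi_{\omega_K}$.
\end{theorem}

\begin{proof}
Put $R_0=R_{\omega_K}$. By the previous proof, $R_0[h]=[e^{-z\Lambda}h]$ for harmonic $h$. In particular $G_{\omega_K}1=e^{y\omega_K}$. All terms of this series lie in $yW$ except $y^m\omega_K^m/m!$, whose class is $\vol(M)\varpi$. This proves the first statement.

For the second we work modulo an arbitrary power of the ideal generated by the coordinates of $x$. Since $\Delta$ has order two, $(D_K+z\Delta)e^{y\Gamma}=0$. Define $\Xi(s)$ by $e^{y\Xi(s)}=e^{-sz\Lambda}e^{y\Gamma}$. Since $\Lambda$ has order two and $\Lambda1=0$,
$$\frac{d\Xi}{ds}=-z\Lambda\Xi-\tfrac12\Lambda(\Xi^2)+\Xi\,\Lambda\Xi,\qquad\Xi(0)=\Gamma .$$
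By induction, the Taylor coefficients of $\Xi$ in $s$ are polynomials in $z$. The form $\Xi(1)$ is $D_K$-closed because its exponential is. If $\sigma$ is the class of its constant term in $z$, we obtain
$$[e^{-z\Lambda}e^{y\Gamma}]\in e^{\sigma y}A[z].$$
Put $J=R_0^{-1}[e^{-z\Lambda}e^{y\Gamma}]$. For harmonic $h$,
$$(J,[h])=\langle R_0J,R_0[h]\rangle=\int_Me^{y\Gamma}h .$$
As $\int_M\Delta\beta\wedge h=0$, this gives $J=1+yx+y^2J_2+\cdots$ with $(J_2,[h])=\frac12\int_M\Gamma^2h$.

Now form $U$ with $\tau_0=\omega_K$ and $\tau=\omega_K+\sigma$, so that $U=R_0^{-1}e^{\sigma y}R_\tau V$. Then $U^{-1}J$ lies both in $A[z]$ and in $1+yA[[y]]$. Hence $J=U1$. By Proposition \ref{prop:potential}, $t=x$ and
$$\partial\Phi_{\omega_K}=\tfrac12\int_M\Gamma^2\,\partial\Gamma_1 .$$
On the other hand,
$$\partial\Phi_K=\tfrac12\int_M\Gamma^2\,\partial\Gamma_1+\tfrac14\int_M\big(\Gamma^2\,\Delta\partial\beta-\partial(\Gamma^2)\,\Delta\beta\big).$$
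Since $\Delta(\Gamma^2)=-2D_K\Delta\beta$, the last integral equals
$$-2\int_MD_K\Delta\beta\wedge\partial\beta+2\int_MD_K\Delta\partial\beta\wedge\beta .$$
This is zero by (\ref{eq:adjoint}), because $\beta$ is odd. Both potentials vanish at $x=0$, so they agree.
\end{proof}

\section{Actions with isolated fixed points}\label{sec:isolated}

We return to a general equivariantly formal action. Choose a homomorphism $S^1\to T$ with the same fixed points as $T$. The restrictions of the $e_a$ form a basis of $H^*_{S^1}(M)$ over $\bR[u]$. Setting $u=1$ defines a homomorphism $S\to\bR$. By the localization theorem \cite{AB},
$$\bar A=\bR\otimes_SA=\bigoplus_XH^*(X)$$
as $\mathbb Z/2$-graded algebras, where $X$ runs over the components of $M^T$. The summands are mutually orthogonal. Write $\pi_X$ for the identity of $H^*(X)$ and $f_X$ for $\pi_Xf$. To prove that $\cF$ is nonempty, it suffices to show that it meets $\bar A^{\ev}$.

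Let $\bK$ be the field of rational functions on $\bar A^{\ev}$, and let $\tau\in\bar A_\bK^{\ev}$ be the generic point. Let $\cM$ be the even part of $e^{-\tau y}W$, taken over $\bK$. For $a\in\bar A^{\ev}$ let $\partial_a$ be the derivative in the direction $a$, and put
$$\nabla_a=e^{-\tau y}\partial_ae^{\tau y}=\partial_a+ya .$$
We write $\partial_X$ and $\nabla_X$ when $a=\pi_X$. The following facts will be used repeatedly.
\begin{itemize}
\item $\cM$ is stable under $y$ and under every $\nabla_a$, and $\langle\cM,\cM\rangle\subset\bK[[y]]$.
\item The even part of $\Ker P_\tau$ is $\cM\cap z\bar A_\bK[z]$.
\item On the summand of $X$ the operator $\nabla_X$ is $\partial_X+y$, which lowers the order of a nonzero Laurent polynomial by exactly one. On the other summands it is $\partial_X$.
\end{itemize}

\begin{lemma}\label{lm:square}
Let $f=f_1z+f_2z^2+\cdots$ be a polynomial in $\cM$. Then $f_1^2=0$, and $f_X=0$ for every isolated fixed point $X$.
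\end{lemma}

\begin{proof}
The polynomial $\nabla_af$ has constant term $af_1$. So the coefficient of $z$ in $\langle\nabla_af,f\rangle$ is $-(a,f_1^2)$. It vanishes for all even $a$, whence $f_1^2=0$.

If $X$ is a point, it follows that $(f_1)_X=0$ for every such $f$. Therefore $\nabla_X$ maps $\cM\cap z\bar A_\bK[z]$ into itself. Since it lowers the order of a nonzero $f_X$, we must have $f_X=0$.
\end{proof}

Suppose that the generic point $\tau$ is admissible. Write $R=R_\tau$, $v=v(\tau)$ and $\psi=Rv$. The class of $e^{\tau y}\psi$ in $W/yW$ is constant, so $\nabla_a\psi\in y\cM$. Thus $z\nabla_a\psi$ is a polynomial in $\cM$ with constant term $av$, that is,
\begin{equation}\label{eq:psi}
z\nabla_a\psi=R(av).
\end{equation}
In particular, if $v_X=0$, then $\nabla_X\psi=0$ and hence $\psi_X=0$.

\begin{lemma}\label{lm:unit}
Suppose that the generic point is admissible and that each $v_X$ is either zero or invertible in $H^*(X)\otimes\bK$. Then $v$ is invertible.
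\end{lemma}

\begin{proof}
Let $\pi$ be the sum of the $\pi_X$ with $v_X\ne0$. Then $\psi=\pi\psi$. By (\ref{eq:psi}), $R$ maps $\pi\bar A^{\ev}_\bK[z]$ into itself. Being an isometry, it commutes with $\pi$ on even elements. By Lemma \ref{lm:R}, $\pi$ then preserves the even part of $W$, so $z^m\pi\in W$. Since $v\ne0$, Lemma \ref{lm:W}(c) gives $\pi=1$.
\end{proof}

If $M^T$ is finite, then $\bar A$ is a product of copies of $\bR$. Lemma \ref{lm:square} shows that the generic point is admissible, and Lemma \ref{lm:unit} applies. We have proved:

\begin{proposition}\label{prop:isolated}
If $M^T$ is finite, then $\cF$ is nonempty.
\end{proposition}

\section{Hamiltonian actions with fixed surfaces}\label{sec:surfaces}

In this section the action is Hamiltonian and $\dim M^T\le2$. We keep the notation of \S\ref{sec:isolated}. Each $X$ is a point or a closed symplectic surface. Let $\mu$ now denote the moment map of the circle, $\mu_X$ its value on $X$, and $\epsilon_X\in H^2(X)$ the class of $\omega|_X$. In $\bar A$,
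$$\omega_K=\sum_X(\mu_X\pi_X+\epsilon_X)\in F_2 .$$
By Lemma \ref{lm:W}(a), $\cM$ is stable under $y^2\omega_K$.

Order the components so that $\mu_X$ is nondecreasing. For a surface $X$ of Morse index $\lambda_X$, put $d_X=m-1-\lambda_X$. Replacing $\mu$ by $-\mu$ changes the sign of $d_X$.

\begin{lemma}\label{lm:morse}
Let $X$ be a surface. Let $a\in F_{m-i}$ be such that $a_X$ is a nonzero element of $H^j(X)$, where $j=1$ or $2$. If $a$ vanishes on all components before $X$, then $i\le d_X+1-j$. If $a$ vanishes on all components after $X$, then $i\le-d_X+1-j$.
\end{lemma}

\begin{proof}
We may assume that $a$ has the parity of $j$. Then $a$ is the value at $u=1$ of a homogeneous class $\tilde a\in H^k_{S^1}(M)$ with $k\le m-i$, and $\tilde a$ vanishes on the same components as $a$.

We use the following consequence of the equivariant perfection of $\mu$ \cite{Kir, TW}. A class that vanishes on all fixed components below the level $\mu_X$ restricts on $X$ to a multiple of the equivariant Euler class $e^-$ of the negative normal bundle. So $\tilde a|_X=e^-b$, where $b$ has degree $k-\lambda_X$. At $u=1$ the class $e^-$ is a nonzero constant plus an element of $H^2(X)$, and $b$ becomes a nonzero multiple of $a_X$. Hence $k-\lambda_X\ge j$, which is the first assertion. The second follows by using $-\mu$.
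\end{proof}

The lemma is a statement of linear algebra, so it remains true over $\bK$.

The map $P_\tau$ preserves parity. We begin with its odd part.

\begin{lemma}\label{lm:odd}
There are real numbers $c_X$ such that, for $\tau=\sum c_X\pi_X$, the map $P_\tau$ is injective on odd elements.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_r$ be the components in order, and put $c_{X_j}=n^{r-j}$. Suppose that for every positive integer $n$ there is a nonzero odd element of $\Ker P_\tau$. Substitute $c_Xz$ for $z$ in its $X$-component, for each $X$, and normalize the resulting polynomial $f^n$ to have norm one. Write $e^yf^n=\sum_i\phi_i^nz^i$. Then
$$\sum_Xc_X^{-i}\phi^n_{i,X}\in F_{m-i}\qquad\text{for all } i .$$
Along a subsequence, $f^n$ converges to some $f\ne0$. The coefficients $\phi_i^n$ then converge to the coefficients $\phi_i$ of $e^yf$. Let $X$ be the last component with $f_X\neq0$. It is a surface, and we put $d=d_X$.

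Let $i>d$. By Lemma \ref{lm:morse}, the $X$-component of an odd element of $F_{m-i}$ is a linear function of the earlier components. So there are linear maps $\ell_Y$, independent of $n$, with
$$\phi^n_{i,X}=\sum_{Y<X}(c_X/c_Y)^i\,\ell_Y(\phi^n_{i,Y}).$$
If also $i\geq1$, the right side tends to zero. Hence $d\ge1$ and $f_X=\sum_{j=1}^da_jz^j$ with $a_j\in H^1(X)$.

For $-d<i\le0$ there is a similar formula with a sum over $Y>X$. Now $(c_X/c_Y)^i\le1$ and $\phi^n_{i,Y}\to0$, so $\phi_{i,X}=0$. This says that $\sum_ja_j/(j+l)!=0$ for $0\le l<d$. Consequently the polynomial
$$\sum_{j=1}^da_j\frac{x^{j+d-1}}{(j+d-1)!}$$
vanishes to order at least $d$ at $x=1$, as well as at $x=0$. Its degree is less than $2d$, so it is zero. This contradicts $f_X\ne0$.
\end{proof}

For an even element $f$ and a surface $X$, write $f_X=p_X(f)+q_X(f)\epsilon_X$. We have $(\epsilon_X,\epsilon_X)=0$, and $\nu_X=(\pi_X,\epsilon_X)\ne0$ by nondegeneracy. The next lemma is the main step. It allows $q_X(f)$ to have a constant term, which will be needed for Lemma \ref{lm:vsurf}.

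\begin{lemma}\label{lm:key}
Let $f\in\cM$ be a polynomial in $z$ that vanishes at the isolated fixed points. If $z^2$ divides $p_X(f)$ for every surface $X$, then $f=0$.
\end{lemma}

\begin{proof}
Write $p_X=p_X(f)$ and $q_X=q_X(f)$. In this proof $X$ and $Y$ are surfaces.

\emph{Step 1: the leading coefficients have constant direction.}
The coefficient of $z$ in $\langle\nabla_Xf,f\rangle$ is $2\nu_X$ times the product of the coefficient of $z^2$ in $p_X$ and the constant term of $q_X$. It must vanish. So we can choose $n_X\in\{2,3\}$ such that $z^{n_X}$ divides $p_X$ and $z^{3-n_X}$ divides $q_X$.

Let $\cQ$ be the space of even polynomials that vanish at the isolated fixed points and have these divisibility properties. It is stable under $z$ and under the $\partial_X$. For $g\in\cQ$, let $s_X(g)\in\bK^2$ consist of the coefficient of $z^{n_X}$ in $p_X(g)$ and the coefficient of $z^{3-n_X}$ in $q_X(g)$. Then for $g,g'\in\cQ$,
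\begin{equation}\label{eq:symbol}
\langle g_X,g'_X\rangle=\pm\nu_X\det\big(s_X(g),s_X(g')\big)z^3+O(z^4).
\end{equation}
Put $s_Y=s_Y(f)$. The two elements
\begin{align*}
z\nabla_Yf&=\pi_Yf+z\,\partial_Yf,\\
z(\nabla_X^2-y\nabla_X)f&=(2\pi_X-1)\partial_Xf+z\,\partial_X^2f
\end{align*}
lie in $\cQ\cap z\cM$. Their pairing therefore has no term in $z^3$, and (\ref{eq:symbol}) gives $\det(\partial_Xs_Y,s_Y)=0$. So $\partial_Xs_Y\in\bK s_Y$, and by induction
\begin{equation}\label{eq:direction}
\det(\partial_X^js_Y,s_Y)=0\qquad\text{for all }X,\ Y\text{ and }j\ge0 .
\end{equation}

\emph{Step 2: all $p_X$ vanish.}
Suppose that $p_X$ has lowest term $\alpha z^n\neq0$. Then $n\ge2$, and we put $j=2n-3$. The elements
$$g=y^2(\omega_K-\mu_X)f,\qquad g'=\nabla_X^jf$$
lie in $\cM$. For $Y\ne X$ we have
$$g_Y=y^2(\mu_Y-\mu_X)f_Y+y^2p_Y\epsilon_Y,\qquad g'_Y=\partial_X^jf_Y .$$
The first term of $g_Y$ pairs with $g'_Y$ to $O(z^2)$, by (\ref{eq:symbol}) and (\ref{eq:direction}). So does the second, since $z^2$ divides $p_Y$.

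On $X$ we have $g_X=y^2p_X\epsilon_X$, and $p_X(g')$ has lowest term $\alpha z^{3-n}$. Hence the coefficient of $z$ in $\langle g,g'\rangle$ is $\pm\nu_X\alpha^2\ne0$. This is a contradiction.

\emph{Step 3: all $q_X$ vanish.}
Suppose that $I=\{X:q_X\ne0\}$ is nonempty, and let $l_X$ be the order of $q_X$. Fix $X_0\in I$. Consider the $|I|$ elements
$$\nabla_{X_0}^{l_{X_0}}f\qquad\text{and}\qquad\nabla_X^{l_X+1}f\quad(X\in I,\ X\neq X_0)$$
of $\cM$. They are combinations of the $\epsilon_Y$ with $Y\in I$, and so form the rows of a square matrix. Its off-diagonal entries are polynomials in $z$. One diagonal entry has order $0$ and the others have order $-1$. So its determinant has order $1-|I|$, and hence degree at least $1-|I|$.

Multiplication by $e^{\tau y}$ multiplies each column by a unit of $\bK[[y]]$ and moves the rows into $W$. By row operations over the discrete valuation ring $\bK[[y]]$ we can make the matrix upper triangular, keeping the rows in $W$ and preserving the degree of the determinant. By Lemma \ref{lm:morse} with $j=2$, the diagonal entry at $X$ then has degree at most $d_X-1$. So the determinant has degree at most $\sum_{X\in I}(d_X-1)$. Making the matrix lower triangular instead gives the bound $\sum_{X\in I}(-d_X-1)$. Averaging the two bounds, the degree is at most $-|I|$. This is a contradiction.
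\end{proof}

By Lemma \ref{lm:square}, every even element of $\Ker P_\tau$ at the generic point satisfies the hypotheses of Lemma \ref{lm:key}. So the even block of $P_\tau$ is generically invertible. The odd block is generically invertible by Lemma \ref{lm:odd}. Hence the generic point of $\bar A^{\ev}$ is admissible.

\begin{lemma}\label{lm:vsurf}
At the generic point, $v$ is invertible.
\end{lemma}

\begin{proof}
Let $I$ be the set of surfaces $X$ with $v_X=\beta_X\epsilon_X\ne0$ for some $\beta_X\in\bK$. By Lemma \ref{lm:unit} it suffices to show that $I$ is empty. Let $\cM'$ be the set of elements of $\cM$ of degree less than $m$. It is stable under $\bK[[y]]$, under $y^2\omega_K$ and under the $\nabla_a$. For each $X\in I$ we construct two elements of $\cM'$ supported on $I$.

The first is
$$g^X=z\nabla_X\psi=\beta_XR\epsilon_X .$$
Its coefficient of $z^m$ is a scalar. By the definition of $\psi$, this scalar is, up to sign, the constant term of $\langle g^X,\psi\rangle$. That term is $(v_X,v)=0$, so $g^X\in\cM'$.

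Let $Y\notin I$ be a component. If $v_Y=0$, then $\psi_Y=0$, so $g^X_Y=0$. Suppose that $v_Y$ is invertible, and let $a\in H^{\ev}(Y)$. By (\ref{eq:psi}) and Lemma \ref{lm:R}, $\langle z\nabla_X\psi,z\nabla_a\psi\rangle$ is independent of $z$. Its coefficient of $z$ is
$$(\partial_Xv,av)-(v_X,\partial_av).$$
The second term is zero because $v_X$ and $\partial_av_X$ are multiples of $\epsilon_X$. Hence $\partial_Xv_Y=0$, and $z^2$ divides $(R\epsilon_X)_Y$. It follows that $\nabla_YR\epsilon_X$ lies in $\cM\cap z\bar A_\bK[z]=0$. So again $g_Y^X=0$, and $g^X$ is supported on $I$.

For $Y\in I$ with $Y\neq X$ we have $g^X_Y=z\,\partial_X\psi_Y$. Thus $z^2$ divides $p_Y(g^X)$ and $z$ divides $q_Y(g^X)$. On $X$ itself,
$$p_X(g^X)=\alpha_Xz+O(z^2),\qquad q_X(g^X)=\beta_X+O(z),$$
and $\alpha_X\ne0$ by Lemma \ref{lm:key}.

The second element is
\begin{align*}
h^X&=y^2(\omega_K-\mu_X)g^X-\sum_Y(\mu_Y-\mu_X)\nabla_Y^2g^X\\
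&=y^2\Big(\sum_Y\epsilon_Y\Big)g^X-\sum_{Y\ne X}(\mu_Y-\mu_X)(\partial_Y^2+2y\pi_Y\partial_Y)g^X .
\end{align*}
It lies in $\cM'$ and is supported on $I$. Every $p_Y(h^X)$ is a polynomial divisible by $z$. Every $q_Y(h^X)$ is a polynomial, except that $q_X(h^X)$ has lowest term $\alpha_Xy$.

Form the square matrix with rows $g^X,h^X$ and columns $p_Y,q_Y$, for $X,Y\in I$. Let $\delta(z)$ be its determinant. Multiplying the rows $h^X$ by $z$ and dividing the columns $p_Y$ by $z$ does not change $\delta$. It produces a polynomial matrix whose determinant at $z=0$ is $\pm\prod\alpha_X^2$. So $\delta$ is a nonzero polynomial in $z$.

The Gram matrix of the $g^X,h^X$ has entries in $\bK[[y]]$. Its determinant is a nonzero constant times $\delta(z)\delta(-z)$, so this determinant is constant and the Gram matrix is invertible over $\bK[[y]]$. Put $\pi_I=\sum_{X\in I}\pi_X$. The $g^X,h^X$ form a basis of $\pi_I\bar A_\bK^{\ev}((y))$. For $\phi\in\cM$, the pairings of $\pi_I\phi$ with this basis equal those of $\phi$, and so lie in $\bK[[y]]$. Therefore $\pi_I\phi$ is a $\bK[[y]]$-combination of the basis, and $\pi_I\phi\in\cM'$. Taking $\phi=z^me^{-\tau y}$ gives $\pi_I=0$.
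\end{proof}

We have proved:

\begin{proposition}\label{prop:surfaces}
If the action is Hamiltonian and $\dim M^T\le2$, then $\cF$ is nonempty.
\end{proposition}

\section{Frobenius manifold structure and sharpness of the bounds}\label{sec:main}

A cubic potential solves the WDVV equations for any Frobenius algebra. We first check that our potentials are not of this trivial kind.

\begin{proposition}\label{prop:cubic}
Suppose that $M^T$ is disconnected. In Proposition \ref{prop:potential}, let $\bk$ be a domain containing $S$ and let $\zeta$ be invertible. Then $\Phi$ is not a polynomial of degree at most three in $t$.
\end{proposition}

\begin{proof}
Extend scalars to a field containing $\bk$ and $S(\ft^*)$. By the localization theorem, $A$ then contains an idempotent $\pi\ne0,1$. Suppose that $\Phi$ has degree at most three. Then $C_\partial$ is constant for every flat field $\partial$, and equals multiplication by $\zeta^{-1}\partial t$. By (\ref{eq:U}), $U=e^{y\zeta^{-1}t}$.

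On the line $t=\lambda\zeta\pi$ we have $\tau=\tau_0+\sigma$ with $\sigma=\lambda\pi+O(\lambda^2)$. There the operator $e^{-\sigma y}R_{\tau_0}e^{\lambda\pi y}=R_\tau V$ contains no negative power of $z$. Put $r=(1-\pi)R_{\tau_0}\pi$. Then $e^{(\lambda-(1-\pi)\sigma)y}r$ contains none either. If $r$ had a nonzero lowest term $r_jz^j$, the coefficient of $\lambda^{j+1}z^{-1}$ in this series would be $r_j/(j+1)!\neq0$. So $r=0$. The same holds with $1-\pi$ in place of $\pi$, so $R_{\tau_0}$ commutes with $\pi$. Then $\pi W\subset W$, contrary to Lemma \ref{lm:W}(c).
\end{proof}

The set $M^T$ is disconnected whenever it is finite, and also for every nontrivial Hamiltonian action. Together, Theorems \ref{thm:construction}, \ref{thm:equiv} and \ref{thm:compare} and Propositions \ref{prop:isolated}, \ref{prop:surfaces} and \ref{prop:cubic} give the main result.

\begin{theorem}\label{thm:main}
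Let a compact connected Lie group $K$ with maximal torus $T$ act on a closed connected oriented manifold $M$ of dimension $2m>0$. Assume one of the following.
\begin{itemize}
\item[(i)] $M$ is symplectic, the action is Hamiltonian, and $\dim M^T\le2$.
\item[(ii)] The action is equivariantly formal and $M^T$ is finite.
\item[(iii)] $M$ is symplectic with the hard Lefschetz property, and the action is Hamiltonian.
\end{itemize}
Then $\cF$ is a dense open subset of $H_K^*(M)$. It is a Frobenius manifold over $S(\fk^*)^K$, with flat identity, an algebraic potential and an Euler field of charge $2m$. This structure depends only on the graded algebra $H^*_K(M)$ over $S(\fk^*)^K$ and its integral.

There are classes $\tau_0\in H^{\ev}_K(M)$ with $\Theta(\tau_0)\ne0$. Each of them defines a formal Frobenius manifold structure with identity on $H_K^*(M)$ over $S(\fk^*)^K[\Theta(\tau_0)^{-1}]$. Its initial data are the cup product and the equivariant Poincar\'e pairing.

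If the action is nontrivial, none of these potentials is cubic. In case {\rm(iii)}, which includes the K\"ahler case, $\omega_K$ lies in $\cF$ and $\Theta(\omega_K)$ is a nonzero constant. The germ of $(\cF,\vol(M)^2\eta)$ at $\omega_K$ is then the formal Frobenius manifold of Cao and Zhou.
\end{theorem}

The dimension bounds in (i) and (ii) cannot be raised.

\begin{proposition}\label{prop:sharp}
For every $m\ge3$ there is an effective Hamiltonian torus action on a closed symplectic $2m$-manifold with $\dim M^T=4$ and $\Theta\equiv0$. For every $m\ge2$ there is an effective, equivariantly formal circle action on a closed oriented $2m$-manifold with $\dim M^T=2$ and $\Theta\equiv0$.
\end{proposition}

\begin{proof}
Suppose that some of the $e_a$ span an $A^{\ev}$-submodule $A'$ and have average degree less than $m$. Then $P_\tau$ maps $\bigoplus_{j=1}^mA'z^j$, of rank $m\operatorname{rank}A'$, into a submodule of the smaller rank $\sum_{e_a\in A'}|e_a|$. So $\Theta\equiv0$.

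Let $Z$ be a closed nilmanifold of dimension four with an invariant coframe satisfying
$$d\theta^1=d\theta^2=0,\qquad d\theta^3=\theta^1\wedge\theta^2,\qquad d\theta^4=\theta^1\wedge\theta^3 .$$
The form $\theta^1\wedge\theta^4+\theta^2\wedge\theta^3$ is symplectic. The group $H^1(Z)$ is spanned by $[\theta^1]$ and $[\theta^2]$, whose product is zero. By Poincar\'e duality, $H^1(Z)\cdot H^2(Z)=0$. Take $M=Z\times\mathbb{CP}^{m-2}$, with the standard torus action on the second factor. Then $A'=[\theta^1]\cdot H_T^*(\mathbb{CP}^{m-2})$ is an $A^{\ev}$-submodule of average degree $m-1$.

For the second statement take $M=S^1\times S^{2m-1}$. Let the circle act on $S^{2m-1}\subset\bC^m$ by scalars on the last $m-1$ coordinates. The fixed set is a two-torus. It has the same total Betti number as $M$, so the action is equivariantly formal. The module $A$ has a basis $1,\theta,\beta,\theta\beta$ with $|\theta|=1$ and $|\beta|=2m-1$, and we take $A'=S\theta$.
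\end{proof}

\begin{remark}
Proposition \ref{prop:sharp} concerns the structure constructed here. It does not exclude unrelated solutions of the WDVV equations. In the first example the fixed components themselves have no class with the hard Lefschetz property. We do not know whether $\cF$ is nonempty for every Hamiltonian action whose fixed components all have the hard Lefschetz property.
\end{remark}

We end with an example. Let $K=SO(2m)$ act on $M=S^{2m}$, fixing the two poles. Then $A=S[e]/(e^2-\chi^2)$, where $\int_Me=1$ and $2\chi\in S$ is the Euler class of $\bR^{2m}$. Write $\tau=c+be$.

The element $v$ does not depend on $c$, because $e^{cy}$ acts trivially on $W/yW$. By homogeneity, $v=b^{-m}v_1$ with $v_1$ constant. The automorphism $e\mapsto-e$ preserves $W$ and changes the sign of $\varpi$, so $v_1$ is a multiple of $1$ or of $e$. Thus $v_1^2$ is a scalar, and it is nonzero by Theorem \ref{thm:main}. So $\eta$ is a constant multiple of $b^{-2m}\,db\,dc$, and $c$ and $t=b^{1-2m}$ are flat coordinates. After rescaling the metric, the relation $e^2=\chi^2$ gives
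$$\Phi=\frac12c^2t+\frac{(2m-1)\chi^2}{2(2m-3)(2m+1)}\;t^{\frac{2m-3}{2m-1}} .$$
For $m\ge2$ the sphere is not symplectic. For $m=1$, with area one and a moment map of mean zero, we have $\omega_K=e$. Putting $t=1-x$ and normalizing the metric, we obtain the potential of Cao and Zhou for $\mathbb{CP}^1$ in closed form:
$$\Phi_K=\frac12c^2x+\frac{\chi^2x^3}{6(1-x)} .$$

\end{document}
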